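\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\f}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\sd}{\bigtriangleup}

\begin{document}

\title[Strong ergodicity without spectral gap]{Strong ergodicity without spectral gap from actions on infinite measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Strong ergodicity, spectral gap, Poisson suspensions, measured walls}

\begin{abstract}
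Schmidt showed that a strongly ergodic action of a free group need not have a spectral gap. We construct such actions for every group acting unboundedly on a space with measured walls with no invariant mean on the walls, and we rule them out for groups with enough commuting conjugates. This decides their existence for finitely generated subgroups of $\mathrm{GL}_2$, for wreath products, for Thompson's groups, and for lattices in semisimple groups without $\mathrm{SU}(n,1)$ factors.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $G$ is a countably infinite group. All measure spaces are standard and $\sigma$-finite, and all actions on them preserve the measure.

An action of $G$ on a probability space $(X,\mu)$ is \textit{strongly ergodic} if $\mu(A_j)(1-\mu(A_j))\to0$ whenever the sequence $(A_j)$ is \textit{asymptotically invariant}, that is, $\mu(gA_j\sd A_j)\to 0$ for every $g$. It has a \textit{spectral gap} if $L^2(X)\ominus\mathbb C$ has no almost invariant vectors, which amounts to the uniqueness of the invariant mean on $L^\infty(X)$ \cite{Ros,Sch}. The second property implies the first. Let us call an action \textit{exceptional} if it is strongly ergodic and has no spectral gap.

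Groups with property (T) have no exceptional actions. Neither do amenable groups, since their actions on non-atomic spaces are never strongly ergodic \cite[Theorem 2.4]{Sch}. Generalized Bernoulli shifts \cite{KT} and actions with ergodic centralizer \cite[Lemma 10]{CI} are not exceptional either. On the other hand, Schmidt \cite{Sch} found an exceptional action of the free group $F_3$ in 1981; see \cite{Bek} for an exposition. Hjorth and Kechris \cite{HK} gave one for $F_2$, Ab\'ert and Elek \cite{AE} gave profinite examples for free groups, and Bekka and Lubotzky \cite{BL} found a transitive example for the automorphism group of a regular tree. These constructions rely on the freedom to prescribe each generator, or each vertex group, separately. They leave open the following problem: \textit{which groups, among those that are neither amenable nor Kazhdan, have exceptional actions?}

\par\vspace{2mm}
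We approach it through infinite measures. A \textit{F\o lner sequence} for an action on $(\Om,\nu)$ is a sequence of sets with $0<\nu(E_j)<\infty$ and $\nu(gE_j\sd E_j)/\nu(E_j)\to0$ for every $g$. The \textit{Poisson suspension} $\Om^*$ is the action of $G$ on the law of the Poisson point process $\eta$ of intensity $\nu$. F\o lner sets give almost invariant vectors for $\Om^*$, but they usually give too much.

\begin{proposition}\label{large}
If $(\Om,\nu)$ has a F\o lner sequence with $\inf_j\nu(E_j)>0$, then $\Om^*$ is not strongly ergodic.
\end{proposition}

To see this, put $Z_j=(\eta(E_j)-\nu(E_j))/\nu(E_j)^{1/2}$. Then $\|gZ_j-Z_j\|_2^2=\nu(gE_j\sd E_j)/\nu(E_j)\to0$. Along a subsequence, the law of $Z_j$ converges to a Gaussian or to a standardized Poisson law. Choose $s$ which is not an atom of the limit and which has mass on both sides. The sets $\{Z_j>s\}$ are asymptotically invariant, and their measures converge to a number in $(0,1)$.

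\par\vspace{2mm}
This applies to the infinite measure actions that Delabie, Jolissaint and Zumbrunnen \cite{DJZ} and Danilenko \cite{Dan} attach to groups with the Haagerup property. We need instead an action whose F\o lner sets exist but are all small. It will be built from the following data.

\begin{definition}\label{walls}
A \textit{wall system} for $G$ is an action on a measure space $(W,m)$ together with a Borel set $H\subset W$ such that
\[
\ell(g):=m(gH\sd H)<\infty\quad\text{for all } g\in G.
\]
It is \textit{unbounded} if $\ell$ is unbounded, \textit{proper} if $\ell(g)\to\infty$ as $g\to\infty$, and \textit{non-amenable} if $W$ has no F\o lner sequence.
\end{definition}

\begin{remark}
The model is the set $W$ of half-spaces of a space with measured walls, with $H$ the set of those containing a base point. The existence of an unbounded wall system characterizes the failure of property (T), and that of a proper one characterizes the Haagerup property \cite{CMV}. The additional condition here is non-amenability. It holds as soon as $L^\infty(W)$ has no invariant mean.
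\end{remark}

Our main result reads as follows.

\begin{theorem}\label{main}
Suppose that $G$ has an unbounded, non-amenable wall system. Then $G$ acts on an infinite measure space $(\Om,\nu)$ in such a way that:
\begin{enumerate}
\item [(1)] for all sets $A,B$ of finite measure, $\nu(gA\cap B)\to0$ as $\ell(g)\to\infty$;
\item [(2)] there is a F\o lner sequence;
\item [(3)] every F\o lner sequence satisfies $\nu(E_j)\to0$;
\item [(4)] the suspension $\Om^*$ is essentially free, weakly mixing and exceptional, and it is mixing if the wall system is proper.
\end{enumerate}
\end{theorem}

There is also an obstruction, unrelated to property (T).

\begin{theorem}\label{neg}
Let $N$ be a normal subgroup of $G$ with $G/N$ amenable. Suppose that for every finite $K\subset N$ there is $\gamma\in G$ such that each element of $K$ commutes with each element of $\gamma K\gamma^{-1}$. Then $G$ has no exceptional action.
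\end{theorem}

Together, the two theorems solve the problem for several classical families. An action on a tree or on a real hyperbolic space is called \textit{non-elementary} if there are two loxodromic elements with no common fixed point at infinity. For locally finite trees and for hyperbolic spaces, this means that there is no finite orbit in the space or in its boundary.

\begin{theorem}\label{classes}
\begin{enumerate}
\item [(1)] A finitely generated subgroup of $\mathrm{GL}_2$ over any field has an exceptional action if and only if it is non-amenable.
\item [(2)] Let $G$ be a lattice in a finite product of simple algebraic groups over local fields, none of them locally isomorphic to $\mathrm{SU}(n,1)$ with $n\ge2$. Then $G$ has an exceptional action if and only if it does not have property {\rm (T)}.
\item [(3)] Let $\Lambda\neq\{e\}$ and let $Q$ be infinite. The wreath product $\Lambda\wr Q$ has an exceptional action if and only if $Q$ is non-amenable.
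\item [(4)] Thompson's groups $T$ and $V$ have mixing exceptional actions. Thompson's group $F$ has no exceptional action.
\item [(5)] If $G$ acts on a finite-dimensional CAT(0) cube complex, fixing no point in it or at infinity and preserving no Euclidean flat, then $G$ has an exceptional action.
\item [(6)] If $G$ has non-elementary actions on finitely many trees and real hyperbolic spaces, and the diagonal action on their product is metrically proper, then $G$ has a mixing exceptional action.
\end{enumerate}
\end{theorem}

\begin{remark}
Item (6) covers $\mathrm{SL}_2(\Z[1/p])$, the Hilbert modular groups and the simple groups of Burger and Mozes \cite{BM}. None of these virtually maps onto $F_2$. It also covers free groups, for which we know of no earlier mixing example. By (3), $F_2\wr\Z$ has no exceptional action, although it is non-amenable and has the Haagerup property \cite{CSV}. The statement on $F$ has content because $F$ is non-amenable \cite{OAI}.

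We do not obtain a criterion valid for all groups. In particular, the problem remains open for general lattices in $\mathrm{SU}(n,1)$, $n\ge2$.
\end{remark}

The proof of Theorem \ref{main} uses the Fock space description of Poisson suspensions, in the form below. For a function $f$ on $\Om^*$ and $x\in\Om$, write $D_xf(\eta)=f(\eta+\delta_x)-f(\eta)$.

\begin{theorem}\label{fock} (\cite{LP})
For $f\in L^2(\Om^*)$, put $f_0=\E f$ and
\[
f_k(x_1,\ldots,x_k)=(k!)^{-1/2}\,\E[D_{x_1}\cdots D_{x_k}f]\qquad(k\ge1).
\]
Then $f\mapsto(f_k)_{k\ge0}$ is a unitary operator from $L^2(\Om^*)$ onto $\bigoplus_{k\geq 0}L^2_{\rm sym}(\Om^k,\nu^{\otimes k})$.
\end{theorem}

The formula shows that this operator commutes with the actions of $G$.

\par\vspace{2mm}
Here is an outline of the argument. In Section 2 we prove the converse of Proposition \ref{large}. To a function $f$ on $\Om^*$ we attach a density $\rho_f$ on $\Om$ by picking one coordinate in its Fock expansion, as Kechris and Tsankov do for Bernoulli shifts \cite{KT}. The key point is that $\rho_f\le1$ when $f$ is an indicator function, which keeps the resulting F\o lner sets from being small.

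In Section 3 we take a Poisson set $\Pi\subset W$ of low intensity, and we form the restricted product of copies of $\{0,1\}$ indexed by $\Pi$, with its natural infinite measure. Restricted products go back to Moore and Hill \cite{Hil}. Their use for obtaining F\o lner sets together with decaying correlations is due to \cite{DJZ}, and Poisson sets of walls are used in \cite{MR} to construct percolations. In our product the zero section is almost invariant, and the new fact is that all subsets of its complement expand uniformly. A union of such spaces, with summable weights, gives $\Om$. Sections 4 and 5 contain the proofs of Theorems \ref{neg} and \ref{classes}.

\section{Proof of Theorem \ref{main}, Part 1}

In this section $G$ acts on an arbitrary measure space $(\Om,\nu)$. For a finite set $K\subset G$ and $\f\in L^1(\Om)$, we write
\[
\partial_K\f=\sum_{g\in K}\|g\f-\f\|_1,\qquad \partial_KE=\partial_K\chi_E.
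\]
Since $G$ is countable, there is no F\o lner sequence if and only if there are a finite set $K$ and $\kappa>0$ with $\partial_KE\ge\kappa\,\nu(E)$ for all sets $E$ of finite measure.

\begin{lemma}\label{level}
Let $\f\in L^1(\Om)$ be non-negative and non-zero, and put $E_s=\{\f>s\}$ and $r=\partial_K\f/\|\f\|_1$.
\begin{enumerate}
\item [(i)] There is $s>0$ with $\nu(E_s)>0$ and $\partial_KE_s\le r\,\nu(E_s)$.
\item [(ii)] If $\f\le1$, there is $s>0$ with $\nu(E_s)\ge\|\f\|_1/2$ and $\partial_KE_s\le 2r\,\nu(E_s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|\f\|_1=\int_0^\infty\nu(E_s)\,ds$ and $\partial_K\f=\int_0^\infty\partial_KE_s\,ds$, which gives (i). For (ii), let $I$ be the set of $s\in(0,1)$ with $\nu(E_s)\ge\|\f\|_1/2$. Then $\int_I\nu(E_s)\,ds\ge\|\f\|_1/2$, while $\int_I\partial_KE_s\,ds\le r\|\f\|_1$.
\end{proof}

We now pass from functions on $\Om^*$ to functions on $\Om$.

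\begin{definition}
For $f\in L^2(\Om^*)$, put $\sigma(f)=\|f-\E f\|_2$ and
\[
\rho_f(x)=\sum_{k\ge1}\int_{\Om^{k-1}}|f_k(x,x_2,\ldots,x_k)|^2\,d\nu(x_2)\cdots d\nu(x_k).
\]
\end{definition}

\begin{lemma}\label{rho}
For every $f\in L^2(\Om^*)$:
\begin{enumerate}
\item [(i)] $\|\rho_f\|_1=\sigma(f)^2$;
\item [(ii)] $\|g\rho_f-\rho_f\|_1\le2\sigma(f)\|gf-f\|_2$ for all $g\in G$;
\item [(iii)] if $0\le f\le1$, then $\rho_f\le1$ almost everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) is part of Theorem \ref{fock}. By equivariance $g\rho_f=\rho_{gf}$, so
\[
\|g\rho_f-\rho_f\|_1\le\sum_{k\ge1}\int_{\Om^k}|(gf)_k-f_k|\,\big(|(gf)_k|+|f_k|\big),
\]
and (ii) follows from the Cauchy--Schwarz inequality.

For (iii), let $\nu(E)<\infty$ and put $f'(\eta)=f(\eta|_{\Om\setminus E})$. Then $D_xf'=0$ for $x\in E$, so $f'_k$ vanishes on $E\times\Om^{k-1}$. Moreover $|f-f'|\le1$, and $f=f'$ when $\eta(E)=0$. Therefore
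\[
\int_E\rho_f\,d\nu=\sum_{k\ge1}\int_{E\times\Om^{k-1}}|f_k-f'_k|^2\le\|f-f'\|_2^2\le\Pp(\eta(E)>0)\le\nu(E).
\]
As $E$ is arbitrary, $\rho_f\le1$.
\end{proof}

These estimates describe both properties of $\Om^*$ completely.

\begin{proposition}\label{criterion}
\begin{enumerate}
\item [(i)] $\Om^*$ is strongly ergodic if and only if every F\o lner sequence in $\Om$ satisfies $\nu(E_j)\to0$.
\item [(ii)] $\Om^*$ has a spectral gap if and only if $\Om$ has no F\o lner sequence. If $\partial_KE\ge\kappa\,\nu(E)$ for all $E$ of finite measure, then
\begin{equation}\label{gap}
\kappa\,\sigma(f)\le2\sum_{g\in K}\|gf-f\|_2\qquad\text{for all } f\in L^2(\Om^*).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Necessity is Proposition \ref{large}, applied to a subsequence. Conversely, suppose that $(A_j)$ is asymptotically invariant in $\Om^*$ and that $\sigma(\chi_{A_j})^2\ge v>0$. By Lemma \ref{rho}, the functions $\rho_j=\rho_{\chi_{A_j}}$ satisfy $\rho_j\le1$, $\|\rho_j\|_1\ge v$, and $\partial_K\rho_j\to0$ for every finite $K$. Lemma \ref{level}(ii) and a diagonal argument give a F\o lner sequence of sets of measure at least $v/2$.

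(ii) By Theorem \ref{fock}, $L^2(\Om)$ is a subrepresentation of $L^2(\Om^*)\ominus\mathbb C$, so a F\o lner sequence rules out a spectral gap. If $K$ and $\kappa$ are as in the statement, Lemma \ref{level}(i) gives $\kappa\|\rho_f\|_1\le\partial_K\rho_f$. Then \eqref{gap} follows from Lemma \ref{rho}(i) and (ii).
\end{proof}

\section{Proof of Theorem \ref{main}, Part 2}

Fix an unbounded, non-amenable wall system $(W,m,H)$, and choose $K$ and $\kappa$ with $\partial_KE\ge\kappa\,m(E)$ for all $E\subset W$ of finite measure. Replacing $W$ and $H$ by $W\times[0,1]$ and $H\times[0,1]$ changes neither $\ell$ nor this inequality, so we assume that $m$ has no atoms. By Lemma \ref{level}(i),
\begin{equation}\label{Wgap}
\partial_K\f\ge\kappa\|\f\|_1\qquad\text{for all } \f\in L^1(W),\ \f\ge0.
\end{equation}
Put $C_g=gH\sd H$. Then
\[
m(C_g)=\ell(g)=\ell(g^{-1}),\qquad C_{gh}=C_g\sd gC_h,\qquad g^{-1}C_g=C_{g^{-1}}.
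\]

For $t>0$, let $\Pp_t$ be the law of the Poisson process of intensity $tm$ on $W$, viewed as a random countable set $\Pi$. After discarding an invariant null set, we may assume that all the sets $\Pi\cap hC_g$ are finite.

\begin{definition}
Let $\Om_t$ be the space of pairs $(\Pi,S)$, where $S$ is a finite subset of $\Pi$. We give it the measure
\[
\nu_t(E)=\int\#\{S:(\Pi,S)\in E\}\,d\Pp_t(\Pi),
\]
and we let $G$ act by
\[
g(\Pi,S)=\big(g\Pi,\ gS\sd(g\Pi\cap C_g)\big).
\]
For $D\subset W$, put $F_t^D=\{(\Pi,S):S\subset D\}$. We write $F_t=F_t^\emptyset$.
\end{definition}

The identity for $C_{gh}$ shows that this is an action. It preserves $\nu_t$, because it preserves $\Pp_t$ and is bijective on the fibres of $(\Pi,S)\mapsto\Pi$. If $m(D)<\infty$, then
\[
\nu_t(F_t^D)=\int 2^{\#(\Pi\cap D)}\,d\Pp_t=e^{tm(D)}.
\]
These sets exhaust $\Om_t$ as $D$ increases to $W$, so $\nu_t$ is $\sigma$-finite.

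\begin{lemma}\label{decay}
For every $t>0$:
\begin{enumerate}
\item [(i)] $\nu_t(F_t)=1$ and $\nu_t(gF_t\sd F_t)\le2t\ell(g)$;
\item [(ii)] if $A,B\subset\Om_t$ have finite measure, then $\nu_t(gA\cap B)\to0$ as $\ell(g)\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The point $g(\Pi,\emptyset)$ lies in $F_t$ exactly when $\Pi\cap C_{g^{-1}}=\emptyset$. This has probability $e^{-t\ell(g)}$, whence (i).

For (ii), it is enough to treat $A=B=F_t^D$ with $m(D)<\infty$. If $(\Pi,S)$ and $g(\Pi,S)$ both lie in $F_t^D$, then $S\subset D$ and $S\sd(\Pi\cap C_{g^{-1}})\subset g^{-1}D$. Hence $\Pi$ misses
\[
R=C_{g^{-1}}\setminus(D\cup g^{-1}D).
\]
This set is disjoint from $D$, and $m(R)\ge\ell(g)-2m(D)$. By independence,
\[
\nu_t(gF_t^D\cap F_t^D)\le e^{tm(D)}e^{-tm(R)}\le e^{3tm(D)-t\ell(g)}.\qedhere
\]
\end{proof}

The next lemma is the heart of the proof. Put $L=\sum_{g\in K}\ell(g)$, choose $t_0>0$ with $8|K|Lt_0\le\kappa$, and set
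\[
\kappa'=\frac{\kappa}{2+32|K|^2\kappa^{-2}}.
\]

\begin{lemma}\label{expand}
Let $0<t\le t_0$. Every set $E\subset\Om_t\setminus F_t$ of finite measure satisfies $\partial_KE\ge\kappa'\nu_t(E)$.
\end{lemma}
\begin{proof}
Assume that $\nu_t(E)>0$, and let $\lambda$ be the normalized restriction of $\nu_t$ to $E$. In total variation norm,
\[
\ep_g:=\|g_*\lambda-\lambda\|=\nu_t(gE\sd E)/\nu_t(E).
\]
We must show that $\ep:=\sum_{g\in K}\ep_g$ is at least $\kappa'$.

We first show that, under $\lambda$, the set $\Pi$ rarely meets $\bigcup_{g\in K}C_{g^{-1}}$. Call this event $Z$, so that $\Pp_t(Z)\le tL$. Let $u$ be the density, with respect to $\Pp_t$, of the law of $\Pi$ under $\lambda$, and put $f=\sqrt u$. Then
\[
\|gf-f\|_2^2\le\|gu-u\|_1\le\ep_g.
\]
The space $(W,tm)$ has the same constants $K$ and $\kappa$ as $(W,m)$. Thus \eqref{gap} and the Cauchy--Schwarz inequality give $\sigma(f)^2\le4|K|\kappa^{-2}\ep$. Since $0\le\E f\le1$, we have $f^2\le2+2(f-\E f)^2$, and so
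\begin{equation}\label{rare}
\lambda(\Pi\in Z)=\int_Zf^2\,d\Pp_t\le2tL+8|K|\kappa^{-2}\ep.
\end{equation}

Next we push $\lambda$ down to $W$. For $\omega=(\Pi,S)$, let $q(\omega)$ be the uniform probability measure on $S$, with $q(\omega)=0$ if $S=\emptyset$. Since $E$ is disjoint from $F_t$,
\[
\theta=\int q(\omega)\,d\lambda(\omega)
\]
is a probability measure on $W$. It has a density $\f$ with respect to $m$, because $\Pi$ almost surely misses any given null set.

Let $g\in K$. If $\Pi\notin Z$, then $g(\Pi,S)=(g\Pi,gS)$, so that $q(g\omega)=g_*q(\omega)$. Consequently
\[
\Big\|g_*\theta-\int q(g\omega)\,d\lambda(\omega)\Big\|\le2\lambda(\Pi\in Z).
\]
On the other hand, $\int q(g\omega)\,d\lambda(\omega)=\int q\,d(g_*\lambda)$ is within $\ep_g$ of $\theta$. Summing over $K$ and using \eqref{Wgap} and \eqref{rare}, we get
\[
\kappa\le\partial_K\f\le\ep+2|K|\,\lambda(\Pi\in Z)\le4|K|Lt+\big(1+16|K|^2\kappa^{-2}\big)\ep.
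\]
As $4|K|Lt\le\kappa/2$, it follows that $\ep\ge\kappa'$.
\end{proof}

It remains to assemble the pieces. Put $t_n=t_0/n$ and
\[
\Om=(G\times[0,1])\sqcup\bigsqcup_{n\ge1}\Om_{t_n}.
\]
The measure $\nu$ is $2^{-n}\nu_{t_n}$ on $\Om_{t_n}$. On $G\times[0,1]$ it is the product of counting measure and Lebesgue measure, and $G$ acts there by left translation.

\begin{proposition}
The action of $G$ on $(\Om,\nu)$ has properties {\rm(1)--(4)} of Theorem \ref{main}.
\end{proposition}
\begin{proof}
Property (1) holds on each $\Om_{t_n}$ by Lemma \ref{decay}(ii). It holds on $G\times[0,1]$ because $\ell(g)\to\infty$ forces $g\to\infty$. It therefore holds on $\Om$. As $\ell$ is unbounded, $L^2(\Om)$ has no non-zero invariant vector.

By Lemma \ref{decay}(i), $(F_{t_n})_n$ is a F\o lner sequence, which proves (2).

For (3), put $F_\infty=\bigsqcup_nF_{t_n}$, a set of measure $1$. We claim that
\begin{equation}\label{outside}
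\partial_KE\ge\kappa'\nu(E)\qquad\text{for all } E\subset\Om\setminus F_\infty\text{ of finite measure}.
\end{equation}
Both sides are additive over the invariant pieces of $\Om$, and Lemma \ref{expand} covers the pieces $\Om_{t_n}$. For the remaining piece, fix $D\subset W$ with $0<m(D)<\infty$. If $A\subset G$ is finite, then \eqref{Wgap} applied to $\sum_{a\in A}\chi_{aD}$ gives $\partial_KA\ge\kappa|A|$. Integrating over $[0,1]$ proves the claim.

If (3) failed, there would be a F\o lner sequence with $\nu(E_j)\ge c>0$. The unit vectors $\nu(E_j)^{-1/2}\chi_{E_j}$ are almost invariant, so their weak cluster points are invariant, hence zero. Pairing with $\chi_{F_\infty}$ gives $\nu(E_j\cap F_\infty)/\nu(E_j)^{1/2}\to0$. Since $\nu(E_j)\ge c$, we also have $\nu(E_j\cap F_\infty)/\nu(E_j)\to0$. Thus $(E_j\setminus F_\infty)$ is again a F\o lner sequence, contradicting \eqref{outside}.

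Finally, $\Om^*$ is exceptional by (2), (3) and Proposition \ref{criterion}. By (1) and Theorem \ref{fock}, the operator defined by $g$ on $L^2(\Om^*)\ominus\mathbb C$ tends weakly to $0$ as $\ell(g)\to\infty$. So $\Om^*$ is weakly mixing, and it is mixing when $\ell$ is proper. It is essentially free because it factors onto $(G\times[0,1])^*$, which is a non-trivial Bernoulli shift.
\end{proof}

\section{Proof of Theorem \ref{neg}}

Let $G$ and $N$ be as in Theorem \ref{neg}, and let $G$ act strongly ergodically on $(X,\mu)$. We begin by restricting the action to $N$.

\begin{lemma}\label{delta}
There is $\delta\in(0,1]$ such that, if $(A_j)$ is asymptotically invariant under $N$ and $\mu(A_j)\to a>0$, then $a\ge\delta$.
\end{lemma}
\begin{proof}
Let $\A$ be the ultrapower of the measure algebra of $X$ along a free ultrafilter on the positive integers, and let $\A^N$ be the subalgebra of $N$-fixed elements. By choosing representatives, we see that every sequence in $\A$ which is asymptotically invariant under $G$ is trivial. In particular, $G/N$ acts ergodically on $\A^N$.

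If $\A^N$ had no atom, it would contain a separable, complete, non-atomic, invariant subalgebra. This would give a strongly ergodic action of the amenable group $G/N$ on a non-atomic probability space, contradicting \cite[Theorem 2.4]{Sch}. So $\A^N$ has an atom, of measure $\delta$ say. By ergodicity, its translates form a finite partition. Hence every non-zero element of $\A^N$, such as the one defined by $(A_j)$, has measure at least $\delta$.
\end{proof}

We now enlarge small sets by commuting translations, following the idea of \cite[Lemma 10]{CI}.

\begin{lemma}\label{enlarge}
Let $K\subset N$ be finite and let $\mu(E)>0$. There is a set $U$ with $\delta/4\le\mu(U)\le\delta/4+\mu(E)$ and $\partial_KU\le2\,\partial_KE/\mu(E)$.
\end{lemma}
\begin{proof}
Let $C$ be the centralizer of $K$ in $G$, and let $Y$ be a non-null $C$-invariant set. Choose finite sets $K_j\supset K$ increasing to $N$. The hypothesis provides $\gamma_j$ with $\gamma_jK_j\gamma_j^{-1}\subset C$, and then $\gamma_j^{-1}Y$ is $K_j$-invariant. By Lemma \ref{delta}, $\mu(Y)\ge\delta$.

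Thus $C$ has finitely many ergodic components, each of measure at least $\delta$. The projection $P$ onto the $C$-invariant functions therefore satisfies
\[
\langle P\chi_E,\chi_U\rangle\le\mu(E)\mu(U)/\delta\qquad\text{for all } U\subset X.
\]
Now $P\chi_E$ lies in the closed convex hull of $\{\chi_{cE}:c\in C\}$. So whenever $\mu(U)<\delta/4$, there is $c\in C$ with $\mu(cE\cap U)\le\mu(E)/2$.

Start from the empty set and add such translates until the measure first reaches $\delta/4$. The result $U=c_1E\cup\cdots\cup c_rE$ satisfies the required bounds on its measure, and $r\le2/\mu(E)$. As the $c_i$ commute with $K$, we have $\partial_KU\le r\,\partial_KE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Suppose that there are almost invariant real unit vectors $f_j$ of mean zero. Subtract a median from $f_j$, and let $u_j$ be the positive or the negative part of the result, whichever has the larger norm. Then
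\[
\|u_j\|_2^2\ge1/2,\qquad \mu(u_j>0)\le1/2,\qquad \|gu_j-u_j\|_2\le\|gf_j-f_j\|_2.
\]
Lemma \ref{level}(i), applied to $u_j^2$, gives a F\o lner sequence $(E_j)$ with $\mu(E_j)\le1/2$. By strong ergodicity, $\mu(E_j)\to0$. Lemma \ref{enlarge} and a diagonal argument then give a sequence which is asymptotically invariant under $N$ and whose measures tend to $\delta/4$. This contradicts Lemma \ref{delta}.
\end{proof}

\section{Proof of Theorem \ref{classes}}

We need a supply of non-amenable wall systems. We will use the following observation: if $W$ has a F\o lner sequence and maps equivariantly to a compact metrizable $G$-space, then that space carries an invariant probability measure.

\begin{lemma}\label{hyp}
A non-elementary action of $G$ on a real hyperbolic space gives a non-amenable wall system in which $\ell(g)$ is a positive multiple of $d(o,go)$, for some point $o$.
\end{lemma}
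\begin{proof}
Let $Y$ be the smallest totally geodesic subspace whose boundary contains the fixed points of all loxodromic elements of $G$. It is $G$-invariant. Let $W$ be the set of half-spaces of $Y$ with its invariant measure, and let $H$ consist of those containing a given point $o\in Y$. Crofton's formula \cite{Rob} gives the value of $\ell$.

The closures of the hyperplanes of $Y$, together with the singletons of $\partial Y$, form a compact space $Z$ in the Hausdorff topology. The space $W$ maps equivariantly to $Z$. Suppose that $Z$ has an invariant probability measure. Let $g$ be loxodromic, with attracting point $g^+$ and repelling point $g^-$. If $z\in Z$ does not contain $g^-$, then $g^kz\to\{g^+\}$. By Poincar\'e recurrence, almost every $z$ satisfies $z=\{g^+\}$ or $g^-\in z$. As $G$ is countable, some $z$ has this property for all loxodromic $g$. It is not a singleton, since the action is non-elementary. So it is the closure of a hyperplane and contains all the loxodromic fixed points, contrary to the choice of $Y$.
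\end{proof}

For a half-space $h$ of a CAT(0) cube complex, we write $h^*$ for the complementary one.

\begin{lemma}\label{cube}
Let $G$ act on a finite-dimensional CAT(0) cube complex. Let $W$ be a non-empty, countable, invariant set of half-spaces, closed under complementation, each of which has infinitely many pairwise disjoint translates. Let $H\subset W$ consist of those containing a given vertex $o$. With counting measure, this wall system is unbounded and non-amenable.
\end{lemma}
\begin{proof}
A F\o lner sequence would give an invariant, finitely additive probability measure $\theta$ defined on all subsets of $W$. For $h\in W$, the set
\[
M(h)=\{k\in W:k\subset h\text{ or }k^*\subset h\}
\]
has infinitely many pairwise disjoint translates, so $\theta(M(h))=0$. Every half-space of $W$ outside $M(h)\cup M(h^*)$ is transverse to $h$. By induction, we can then choose arbitrarily many pairwise transverse half-spaces. This is impossible in finite dimension.

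If $\ell$ were bounded, the action of $G$ on the affine Hilbert space $\chi_H+\ell^2(W)$ would have a fixed point. So $\chi_H$ would differ from an invariant function by an element of $\ell^2(W)$. But the hypothesis, applied to $h$ and to $h^*$, shows that $\chi_H$ takes both values $0$ and $1$ infinitely often on the orbit of any $h\in W$.
\end{proof}

\begin{lemma}\label{tree}
A non-elementary action of $G$ on a simplicial tree gives a non-amenable wall system in which $\ell(g)$ is a positive multiple of $d(o,go)$, for some vertex $o$.
\end{lemma}
\begin{proof}
Subdivide the tree and pass to the minimal invariant subtree, which is the union of the axes of the loxodromic elements. Let $W$ be the set of its half-trees. Given $h\in W$, there is a loxodromic $a$ with $ah\subsetneq h$. Choose a loxodromic $b$ sharing no end with $a$. For large $n$, the half-tree $a^nh$ misses the axis of $b$, so it projects to a single point of that axis. The translates $b^ka^nh$, $k\in\Z$, are then pairwise disjoint, and Lemma \ref{cube} applies.
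\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
(1) Amenable groups have no exceptional actions. Let $G$ be a non-amenable, finitely generated subgroup of $\mathrm{GL}_2$. The matrix entries of its adjoint representation form an infinite subset of a finitely generated integral domain, which we may take to contain the entries of $G$. By \cite[Lemma 2.1]{BG}, such a domain embeds in a local field $k$ in such a way that the given infinite subset is unbounded. So the image of $G$ in $\mathrm{PGL}_2(k)$ is unbounded. It has no finite orbit on the projective line, since $G$ is not virtually solvable. Hence its action on the hyperbolic plane, on hyperbolic $3$-space or on the Bruhat--Tits tree is non-elementary. We conclude by Lemma \ref{hyp} or Lemma \ref{tree}, and Theorem \ref{main}.

(2) If $G$ has property (T), all its ergodic actions have a spectral gap. Otherwise some factor $L_i$ of the ambient group $L$ fails property (T). By the classification of simple groups with property (T) \cite{BHV}, either $L_i$ is locally isomorphic to $\mathrm{SO}(n,1)$ with $n\ge2$, or it is non-archimedean of rank one. So $L_i$ has a non-elementary action on a real hyperbolic space or a locally finite tree $Y$. If $G$ had a finite orbit in $Y\cup\partial Y$, averaging over $L/G$ would give an $L_i$-invariant probability measure on $Y\cup\partial Y$, and there is none. So the action of $G$ is non-elementary, and we conclude as in (1).

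(3) Suppose that $Q$ is amenable, and let $N=\bigoplus_Q\Lambda$. A finite subset of $N$ is supported on a finite set $S\subset Q$, and $qS\cap S=\emptyset$ for some $q\in Q$. So Theorem \ref{neg} applies.

Suppose that $Q$ is non-amenable. Let $\Lambda\wr Q$ act on $W=Q\times\Lambda$ by
\[
(f,q)(x,\lambda)=(qx,f(qx)\lambda),
\]
and put $H=Q\times\{e\}$. Then $\ell(f,q)=2|\operatorname{supp}f|$ is unbounded. A F\o lner sequence in $W$ would project to almost invariant probability measures on $Q$, which is impossible. So Theorem \ref{main} applies.

(4) The quotient $F/[F,F]$ is abelian. A finite subset of $[F,F]$ is supported in a compact subinterval of $(0,1)$, and some element of $F$ moves this interval off itself. So Theorem \ref{neg} applies to $F$.

For $T$ and $V$ we use a version of Farley's construction \cite{Far}. Let $\mathcal C=\{0,1\}^{\mathbb N}$, and let $H$ be the set of maps $s_\alpha:\mathcal C\to\mathcal C$, $x\mapsto\alpha x$, where $\alpha$ is a finite binary word. Let $W=\{g\circ s_\alpha:g\in V,\ s_\alpha\in H\}$, with $V$ acting by composition. We have $g\circ s_\alpha\notin H$ exactly when $\alpha$ is an interior vertex of the domain tree in the reduced diagram of $g$. So $\ell(g)$ is twice the number of carets of that tree, and the wall system is proper. Evaluation at a given point maps $W$ equivariantly to $\mathcal C$. Since $T$ is transitive on the cylinders defined by non-empty words, it preserves no probability measure on $\mathcal C$. The wall system is therefore non-amenable for both $T$ and $V$.

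(5) We use three results of Caprace and Sageev \cite{CS}. Since there is no fixed point at infinity, we may pass to an invariant convex subcomplex, possibly after subdividing, on which $G$ acts essentially \cite[Proposition 3.5]{CS}. Since no Euclidean flat is invariant, there are three pairwise disjoint half-spaces $h_1,h_2,h_3$ \cite[Theorem 7.2]{CS}. By the Flipping Lemma \cite[Theorem 4.1]{CS}, there are $g_i\in G$ with $g_ih_i^*\subset h_i$.

Put $a=g_1g_2$ and $b=g_1g_3$. Then $ah_1\subset g_1h_2$ and $bh_1\subset g_1h_3$ are disjoint subsets of $h_1$. Hence the half-spaces $a^kbh_1$, $k\ge0$, are pairwise disjoint, and so are the smaller half-spaces $a^kbg_1h_1^*$. Lemma \ref{cube} applies to the union of the orbits of $h_1$ and $h_1^*$, and Theorem \ref{main} gives the result.

(6) Take the disjoint union of the wall systems given by Lemmas \ref{hyp} and \ref{tree} for the factors. A finite union of non-amenable wall systems is non-amenable. This one is proper, because the action on the product is metrically proper. Theorem \ref{main} gives a mixing exceptional action.
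\end{proof}

\end{document}
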